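# Non-standard cyclic codes of arbitrary length and their permutation automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclic code of length $n$ over $\mathbb F_q$ is *standard* if all its permutation automorphisms are affine maps of $\mathbb Z/n\mathbb Z$. The non-standard irreducible cyclic codes were classified by Hollmann in dimension two, and by Feng, Hollmann, Li, and Xiang in every dimension. We classify *all* non-standard cyclic codes, including reducible and repeated-root codes. They form seven families, each defined by an explicit condition on the length and the zeros of the parity-check polynomial. For every code outside the first four families, we give the structure of the full permutation automorphism group. For $\gcd(n,q)=1$, we express the group of every cyclic code in terms of explicit groups and the groups of shorter cyclic codes.

## I. Introduction

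Finding the automorphism group of an arbitrary cyclic code is a long-standing problem [4, Section 3.5]. The affine automorphisms can be read off from the zeros of the code, so the first question is whether there are any others. If there are, we call the code *non-standard*.

For irreducible cyclic codes, Hollmann [1] related this question to the linear recurring sequence subgroups of Brison and Nogueira [2], and answered it in dimension two. Feng, Hollmann, Li, and Xiang [3] then classified the non-standard irreducible codes of every dimension, using Aschbacher's theorem and the classification of finite simple groups. They remark that a classification for arbitrary cyclic codes would be "much harder (if not impossible)".

Our main result, Theorem VII.1, is such a classification, with no restriction on the length, the field, or the parity-check polynomial. Theorem VII.2 describes the groups outside four of the seven resulting families. Theorem VIII.1 gives a recursive description of the group of every cyclic code with $\gcd(n,q)=1$. We do not use the classifications in [1] or [3].

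Primitive automorphism groups and prime lengths were treated in [5], [6], and the automorphisms common to all cyclic codes of a given length in [7]. The closest work on reducible codes is that of Zhang [8], who shows that, on average over the lengths prime to $q$, almost all cyclic codes are standard. His probability estimates rest on a structural reduction that also uses Theorems II.1 and II.3 below. For $\gcd(n,q)=1$, the substance of our Lemma III.1 and of the cross-characteristic reductions in Section VII appears there. Generalized wreath products come from the theory of Schur rings over cyclic groups [9], [10], and groups with a transitive cyclic subgroup were studied in [11].

The paper is organized as follows. Section II contains notation and the results that we quote. Sections III and IV construct automorphisms, and Section V lists the seven families. Section VI contains the group theory. The classification is proved in Section VII and the recursive description in Section VIII. We end with a discussion in Section IX.

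## II. Notation and preliminaries

Throughout, $q$ is a power of a prime $p$, $\mathbb F$ is the algebraic closure of $\mathbb F_q$, and $n$ is any positive integer. For a prime $\ell$, let $n_\ell$ be the largest power of $\ell$ dividing $n$.

Words are functions $v$ on $\Omega=\mathbb Z/n\mathbb Z$, and the shift acts by $(\sigma v)(x)=v(x+1)$. Every cyclic code is the space $C=C_f$ of words with $f(\sigma)v=0$, for a unique monic divisor $f$ of $X^n-1$. Up to a scalar, $f$ is the reciprocal of the parity-check polynomial. We fix $C$ and let $G=\mathrm{PAut}(C)$ be the group of permutations $\pi$ with $v\circ\pi\in C$ for all $v\in C$. We replace $C$ by its $\mathbb F$-span, which does not change $G$.

Let $\mathcal U$ be the group of $n$-th roots of unity in $\mathbb F$. For $\eta\in\mathcal U$, let $\kappa(\eta)$ be the multiplicity of $\eta$ as a zero of $f$. For $0\le i\le n_p$, the space $V_\eta(i)=\ker(\sigma-\eta)^i$ is spanned by the words $\binom xh\eta^x$ with $h<i$, and
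$$C=\bigoplus_{\eta\in\mathcal U}V_\eta(\kappa(\eta)).$$
A word in $V_\eta(i)\setminus V_\eta(i-1)$ has *level* $i$. We use the following facts.

- Multiplication by $\zeta^x$, $\zeta\in\mathcal U$, maps $V_\eta(i)$ onto $V_{\eta\zeta}(i)$.
- Composition with the multiplier $\mu_u:x\mapsto ux$ maps $V_\eta(i)$ onto $V_{\eta^u}(i)$.
- If $s\mid n$ and $p\nmid s$, then $\sigma^{n/s}$ acts on $V_\eta(i)$ as the scalar $\eta^{n/s}$.
- If $p\mid n$, then $\sigma^{n/p}-1$ maps $V_\eta(i)$ onto $V_\eta(\max(i-n_p/p,0))$.

Let $Z$ be the group of translations, identified with $\Omega$, and let $Z_d$ be its subgroup of order $d$. The normalizer of $Z$ in $G$ is
$$\mathrm{Aff}(C)=\{x\mapsto ux+y \;:\; \gcd(u,n)=1,\ \kappa(\eta^u)=\kappa(\eta)\text{ for all }\eta\},$$
and $C$ is *standard* if $G=\mathrm{Aff}(C)$. Every $Z$-invariant partition of $\Omega$ consists of the cosets of some $Z_d$. A permutation that commutes with $Z_d$ and fixes one of its cosets acts on that coset as a translation.

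We quote three theorems. The first depends on the classification of finite simple groups.

**Theorem II.1** (Jones [12]). *Let $X$ be a primitive group of degree $d$ with a regular cyclic subgroup $\bar Z$. Then $X$ is solvable, or $X$ is 2-transitive and almost simple with one of the following socles:*

- *$\mathrm{Alt}(d)$;*
- *$\mathrm{PSL}(k,r)$ on its $d=(r^k-1)/(r-1)$ projective points;*
- *$\mathrm{PSL}(2,11)$ or $M_{11}$ with $d=11$, or $M_{23}$ with $d=23$.*

*In the projective case $\bar Z$ is a Singer group, unless $X=\mathrm{P\Gamma L}(2,8)$ and $\bar Z\not\le\mathrm{PSL}(2,8)$.*

The *heart* of a permutation module is the space of words with sum zero, modulo the constant words in it.

**Theorem II.2** (Mortimer [13]). *Over $\mathbb F$, the heart is irreducible for $\mathrm{Alt}(d)$, $d\ge5$, and for $M_{11}$ of degree 11. For $\mathrm{PSL}(2,11)$ of degree 11 it is reducible precisely when $p=3$, and for $M_{23}$ precisely when $p=2$.*

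Let $r$ be a power of $p$, let $k\geq2$ and $d=(r^k-1)/(r-1)$, and let $\alpha$ be a primitive element of $\mathbb F_{r^k}$. For $y=\alpha^j$ with $0\le j<r^k-1$, let $\mathrm{wt}(y)$ be the sum of the $r$-ary digits of $j$. Write $y'\preceq_\alpha y$ if
$$y\ne1,\quad y'\ne1,\quad (y'/y)^d=1,\quad\text{and}\quad \mathrm{wt}(y'^{\,p^i})\le \mathrm{wt}(y^{p^i})\ \text{ for all } i\ge 0 .$$

**Theorem II.3** (Bardoe and Sin [14, Theorems A–C]; see also [15]). *For $J\subseteq\mathbb F_{r^k}^*$, the functions $\alpha^x\mapsto y^x$ with $y\in J$ span a $\mathrm{GL}(k,r)$-invariant space of functions on $\mathbb F_{r^k}^*$ if and only if $J$ is closed downwards under $\preceq_\alpha$.*

In [14] this is stated for monomials in the $\mathbb F_r$-coordinates. These coordinates span the same space of linear forms as $z,z^r,\dots,z^{r^{k-1}}$. So the monomials of at most a given type span the same space in either system, which gives the form above.

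We also use standard facts from [16], and the automorphism groups and Schur multipliers in [17]. A *component* is a subnormal quasisimple subgroup. Distinct components commute, and a normal subgroup either contains or centralizes a given component. If there are no components, then the Fitting subgroup contains its centralizer. Thompson's $A\times B$ lemma states the following: if $A\times B$ acts on an $\ell$-group $Q$, where $B$ is an $\ell$-group and $\ell\nmid|A|$, and if $A$ centralizes $C_Q(B)$, then $A$ centralizes $Q$.

## III. Equally-spaced polynomials and local translations

For a prime $\ell\mid n$, let $\mathcal B_\ell$ be the group of permutations
$$\pi_\varphi:x\mapsto x+(n/\ell)\varphi(x),$$
where $\varphi:\Omega\to\mathbb F_\ell$ has period dividing $n/\ell$. The constant functions give $Z_\ell$, and $\pi_\varphi$ is affine if and only if $\varphi(x+1)-\varphi(x)$ is constant.

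For $s,j>1$ with $sj\mid n$, let $\tau_{s,j}$ add $n/s$ to the multiples of $j$ and fix all other points. Put
$$f_0=\gcd(f,X^{n/s}-1),\qquad f_1=f/f_0 .$$
We call $(s,j)$ a *wreath pair* if $p\nmid s$ and $f_1=g(X^j)$ for some polynomial $g$.

**Lemma III.1.** *(a) If $p\nmid s$, then $\tau_{s,j}\in G$ if and only if $(s,j)$ is a wreath pair.*

*(b) Let $\ell\ne p$. If the functions $\varphi$ of some elements of $G\cap\mathcal B_\ell$ have least common period $j>1$, then $(\ell,j)$ is a wreath pair.*

*Proof.* We have $C=C_{f_0}\oplus C_{f_1}$. The summands consist of the code words that are constant, respectively have sum zero, on each coset of $Z_s$. Let $E$ be multiplication by the indicator function of $j\Omega$. Then
$$v\circ\tau_{s,j}-v=E(\sigma^{n/s}-1)v,\qquad(\sigma^{n/s}-1)C=C_{f_1}.$$
So $\tau_{s,j}\in G$ if and only if $EC_{f_1}\subseteq C_{f_1}$.

If $f_1=g(X^j)$, this inclusion holds because $E$ commutes with $\sigma^j$. Conversely, if it holds, then $C_{f_1}$ is the direct sum of $j$ subspaces supported on the residue classes modulo $j$. Since $\sigma$ permutes these subspaces cyclically, its characteristic polynomial $f_1$ is a polynomial in $X^j$. This proves (a).

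For (b), let $\omega\ne1$ be an eigenvalue of $\sigma^{n/\ell}$. On its eigenspace, $\pi_\varphi$ acts as multiplication by $\omega^{\varphi(x)}$. These functions and their translates separate the classes modulo $j$, so they generate an algebra containing $E$. Hence $EC_{f_1}\subseteq C_{f_1}$. ∎

For a wreath pair $(s,j)$, the code $C_{f_0}$ is the $s$-fold repetition of a cyclic code $C^{(0)}$ of length $n/s$. The code $C_{f_1}$ is the interleaving of $j$ copies of the cyclic code $C^{(1)}=C_g$ of length $n/j$. Define the *generalized wreath product* $G(s,j)$ as the group of all permutations of $\Omega$ that

- permute the cosets of $Z_s$, inducing on them an element of $\mathrm{PAut}(C^{(0)})$, and
- map every class modulo $j$ to such a class by an element of $\mathrm{PAut}(C^{(1)})$, where the class of $i$ is parametrized by $y\mapsto i+jy$.

A permutation preserving both partitions preserves $C$ if and only if it preserves both summands. So $G(s,j)$ is exactly the stabilizer in $G$ of the two partitions.

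**Lemma III.2.** *Let $p\mid n$. Then $\pi_\varphi\in\mathcal B_p$ lies in $G$ if and only if $\varphi\cdot(\sigma^{n/p}-1)C\subseteq C$.*

*Proof.* Put $\rho=\sigma^{n/p}$. Then $(\rho-1)^p=0$, and $\rho$ commutes with multiplication by $\varphi$. Truncate the exponential and logarithmic series at degree $p-1$, and put $\Lambda=\log\rho$. Then $\pi_\varphi$ acts as $\exp(\varphi\Lambda)$. This operator and $\varphi\Lambda$ are polynomials in each other, and $\Lambda$ is $\rho-1$ times a unit of $\mathbb F[\rho]$. ∎

For $8\mid n$ and a unit $u$, the *quadratic map* $x\mapsto ux+(n/4)x^2$ is a permutation. It is not affine, since its second difference is $n/2$.

**Lemma III.3.** *Let $p$ be odd and $8\mid n$. The quadratic map lies in $G$ if and only if*
$$\kappa(\eta^u)=\kappa(\eta)\ \text{ whenever }\eta^{n/4}\ne-1,\qquad \kappa(-\eta^u)=\kappa(\eta)\ \text{ whenever }\eta^{n/4}\ne1. \tag{1}$$
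*If $16\mid n$ and $\mu_{1+n/4}\in G$, then (1) holds with $u=1$.*

*Proof.* Let $\omega=\eta^{n/4}$ and $v\in V_\eta(i)$. Since $(n/4)x^2$ is $0$ for even $x$ and $n/4$ for odd $x$,
$$v\big(ux+(n/4)x^2\big)=\tfrac{1+\omega}2\,v(ux)+\tfrac{1-\omega}2\,(-1)^xv(ux).$$
So $C$ is invariant if and only if (1) holds with "$\ge$" in place of "$=$". The maps $\eta\mapsto\eta^u$ and $\eta\mapsto-\eta^u$ permute the respective sets of roots, so these inequalities force equality.

If $16\mid n$ and $\mu_{1+n/4}\in G$, then $\kappa(\eta\omega)=\kappa(\eta)$ and $(\eta\omega)^{n/4}=\omega$. So $\kappa$ is constant on $\eta\langle\omega\rangle$, which contains $-\eta$ if $\omega\neq1$. ∎

## IV. Inflation and elementary groups

Let $a=cd$ divide $n$, with $\gcd(d,n/a)=1$, and put $b=n/d$. Then $Z_a+Z_b=\Omega$ and $Z_a\cap Z_b=Z_c$. So a permutation $\pi$ of $Z_a$ that commutes with $Z_c$ extends to $\Omega$ by
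$$\pi(x+y)=\pi(x)+y\qquad(x\in Z_a,\ y\in Z_b).$$
We call this extension the *inflation* of $\pi$. It is an analogue, for permutations, of the extension and product constructions in [1], [3].

**Lemma IV.1.** *Let $p\nmid a$. The inflation of $\pi$ lies in $G$ if and only if, for all $\eta\in\mathcal U$ and $i\ge1$, the map $\pi$ preserves the span of the restrictions to $Z_a$ of the words $(\eta\zeta)^x$ with $\zeta^d=1$ and $\kappa(\eta\zeta)\ge i$.*

*Proof.* Write $\Omega=Z_m\times Z_{n_p}$. Then $C=\sum_iC_i\otimes V_1(i)$, where $C_i$ is the code on $Z_m$ spanned by the $\eta^x$ with $\kappa(\eta)\ge i$. If $\rho$ generates $Z_{n_p}$, then
$$C_i\otimes V_1(1)=(\rho-1)^{i-1}\big(C\cap\ker(\rho-1)^i\big).$$
Hence:

$(*)$ An element of $G$ that commutes with $Z_{n_p}$ induces a permutation $\bar\pi$ of $Z_m$ preserving every $C_i$. Conversely, if $\bar\pi$ preserves every $C_i$, then $\bar\pi\times1\in G$.

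The inflation has the form $\bar\pi\times1$ and commutes with $Z_b$. Now decompose each $C_i$ into eigenspaces for $Z_b$. These correspond to the cosets of the group of $d$-th roots of unity, and restriction to $Z_a$ is injective on each of them. ∎

The *trivial* subspaces of $\mathbb F^d$ are $0$, the constants, the words with sum zero, and $\mathbb F^d$.

**Corollary IV.2.** *Let $c=1$, and suppose that $X\le\mathrm{Sym}(Z_d)$ has only trivial invariant subspaces. If the inflation of $X$ lies in $G$, then so does that of $\mathrm{Sym}(d)$.*

*Proof.* For $p\nmid d$, use Lemma IV.1. If $p\mid d$, then $p\nmid b$. So $C$ is the direct sum of its $Z_b$-eigenspaces, and each of these restricts injectively to an $X$-invariant subspace of $\mathbb F^d$. ∎

For prime $d$, a group containing $Z_d$ with irreducible heart has only trivial invariant subspaces. Indeed, if $p\ne d$ the heart is a direct summand, and if $p=d$ the cyclic codes form a chain.

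We shall inflate the following groups on $Z_a$.

- **(E1)** $c=1$, and $\mathrm{Alt}(d)$ with $d\ge4$.
- **(E2)** $\mathrm{SL}(k,r)$, for any prime power $r$, with $d=(r^k-1)/(r-1)\ge4$ and $c\mid r-1$. It acts on the quotient of order $a$ of $\mathbb F_{r^k}^*$, identified with $Z_a$ by $\alpha^x\mapsto xn/a$ for a primitive element $\alpha$. Together with $Z_a$, it generates the image of $\mathrm{GL}(k,r)$.
- **(E3)** $c=1$, and either $\mathrm{PSL}(2,11)$, $M_{11}$ or $M_{23}$ containing $Z_d$, or $\mathrm{PSL}(2,8)$ normalized by $Z_9$ but not containing it.
- **(E4)** $c=2$, and $M_{11}$ (with $d=11$) or $\mathrm{PSL}(3,2)$ (with $d=7$) containing $Z_d$. The action is on the cosets of the subgroup of index 2 in a point stabilizer, and $Z_2$ is the centralizer.

Let $n=te$. Inflate one of these groups to length $e$, and let the result $S$ act on $Z_e=t\Omega$ while fixing all other points. The direct product of the $t$ conjugates of $S$ under $Z$ is called an *elementary group with $t$ factors*. In this situation we put $b=e/d$.

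The group $S$ induces a 2-transitive group $T$ on the $d$ cosets of $Z_b$ in $Z_e$, with kernel the centre $Z(S)$. The group $Z_e$ induces a regular cyclic group $\bar Z$ on these cosets. In all cases $T$ does not normalize $\bar Z$, and $[S,Z_e]=S$.

## V. Seven families of non-standard cyclic codes

Consider the codes $C_f$ of length $n$ that satisfy one of the following conditions.

1. **Large $p$-part.** Either $p$ is odd and $p^2\mid n$, or $p=2$ and $8\mid n$.

2. **Equally-spaced.** There are a prime $\ell\ne p$ and an integer $j>1$, with $\ell j\mid n$ and $(\ell,j)\ne(2,2)$, such that $f/\gcd(f,X^{n/\ell}-1)$ is a polynomial in $X^j$.

3. **Trace.** We have $p\mid n$, and for some $\zeta\in\mathcal U\setminus\{1\}$,
$$\kappa(\eta\zeta^{p^i})\ge\kappa(\eta)-n_p/p\quad\text{for all }\eta\in\mathcal U,\ i\ge0 .$$

4. **Quadratic.** The prime $p$ is odd, $8\mid n$, and (1) holds for some unit $u$.

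5. **Symmetric.** There is a divisor $d$ of $n$, equal to $4$ or to a prime $\ge5$, with $\gcd(d,n/d)=1$, such that one of the following holds.
   - We have $p\nmid d$, and for each $\eta$ with $\eta^{n/d}=1$, the value $\kappa(\eta\zeta)$ is the same for all $\zeta\ne1$ with $\zeta^d=1$.
   - We have $p\mid d$, and $\kappa$ takes only values in $\{0,1,d-1,d\}$.

6. **Linear.** There are a power $r$ of $p$, an integer $k$ with $d=(r^k-1)/(r-1)\ge4$, and a divisor $c$ of $r-1$, such that $a=cd$ divides $n$ and $\gcd(d,n/a)=1$. Moreover, for some primitive element $\alpha$ of $\mathbb F_{r^k}$,
$$\kappa(\eta')\ge\kappa(\eta)\quad\text{whenever }(\eta'/\eta)^d=1\text{ and }\eta'^{\,n/a}\preceq_\alpha\eta^{n/a}.$$

7. **Golay.** We have $(p,d)=(3,11)$ or $(2,23)$, with $n_d=d$, and for some $\zeta$ of order $d$,
$$\kappa(\eta\zeta^i)=\kappa(\eta\zeta)\ge\kappa(\eta\zeta^{-1})=\kappa(\eta\zeta^{-i})$$
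for all $\eta$ with $\eta^{n/d}=1$ and all non-zero squares $i$ modulo $d$.

**Proposition V.1.** *All these codes are non-standard. For given parameters, conditions 5, 6 and 7 state exactly that $G$ contains an inflation of $\mathrm{Sym}(d)$, of $\mathrm{GL}(k,r)$, and of $\mathrm{PSL}(2,11)$ or $M_{23}$, respectively.*

*Proof.* In family 1, take $\varphi(x)=\binom x2\bmod p$, whose period divides $n/p$. Multiplication by $\varphi$ raises levels by at most 2, and $n_p/p\ge2$. So the non-affine map $\pi_\varphi$ lies in $G$, by Lemma III.2.

In family 2, $G$ contains the non-affine map $\tau_{\ell,j}$. Family 4 is covered by Lemma III.3.

For family 3, consider the functions $\varphi(x)=\mathrm{Tr}(\beta\zeta^x)$, where $\beta\in\mathbb F_p(\zeta)$ and the trace is to $\mathbb F_p$. They have the same $\mathbb F$-span as the functions $\zeta^{p^ix}$. By Lemma III.2, condition 3 states exactly that all these $\pi_\varphi$ lie in $G$. For $\beta\ne0$, the function $\varphi$ is non-constant with period prime to $p$, so $\pi_\varphi$ is not affine.

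The claim for condition 5 follows from Lemma IV.1 if $p\nmid d$. If $p\mid d$, it follows from the proof of Corollary IV.2, since the eigenspaces there restrict to cyclic codes of length $d=n_p$ and dimensions $\kappa(\eta)$. The claim for condition 6 follows from Lemma IV.1 and Theorem II.3.

For condition 7, the group $T$ contains $Z_d$ and the square multipliers. So its invariant subspaces are sums of the constants and the two quadratic residue codes of dimension $(d-1)/2$. At least one of these two codes is invariant, by Theorem II.2. They are not both invariant, because the commuting algebra of a 2-transitive group has dimension 2. Conjugating $T$ by $\mu_{-1}$ interchanges the two possibilities. Now apply Lemma IV.1.

In families 5–7, the group induced on the cosets of $Z_b$ does not normalize $\bar Z$, so the code is non-standard. ∎

*Example.* Let $q=17$ and $n=16$, let $\xi$ have order 16, and let $f$ have the zeros $\xi^i$ with $i\in\{1,2,3,9,11,14\}$. This code lies in family 4 only, and $x\mapsto3x+4x^2$ is an automorphism.

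Let $Z\le H\le\mathrm{Sym}(\Omega)$ and let $\ell\mid n$ be prime. For odd $\ell$, we call $H$ *tame at $\ell$* if $H\cap\mathcal B_\ell=Z_\ell$. We call $H$ *tame at 2* if

- all elements of $H\cap\mathcal B_2$ are affine,
- $H$ contains no quadratic map (when $8\mid n$), and
- $\mu_{1+n/4}\notin H$ (when $16\mid n$).

The group is *tame* if it is tame at every prime dividing $n$.

Note that $H\cap\mathcal B_2=Z_2$ implies tameness at 2. Indeed, $\mu_{1+n/2}\in\mathcal B_2$ is the square of $\mu_{1+n/4}$, and a quadratic map conjugates $x\mapsto x+1$ to an affine map with multiplier $1+n/2$.

**Lemma V.2.** *If $C$ lies in none of the families 1–4, then $G$ is tame.*

*Proof.* For $\ell\ne p$, this follows from Lemmas III.1(b) and III.3.

For $\ell=p$, we have $n_p=p$ or $n_p=4$. The functions $\varphi$ with $\pi_\varphi\in G$ form a shift-invariant $\mathbb F_p$-space. Since condition 3 fails, it contains no minimal invariant subspace $\{\mathrm{Tr}(\beta\zeta^x)\}$ with $\zeta\ne1$. So every such $\varphi$ has period dividing $n_p/p$. Thus $\varphi$ is constant, or $p=2$ and $\pi_\varphi$ is affine. ∎

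## VI. Permutation groups containing the cyclic shift

In this section, $H$ is any group with $Z\le H\le\mathrm{Sym}(\Omega)$. Let $U$ be the group of multipliers $\mu_u\in H$ with $u\equiv1\pmod{n/n_2}$. Let $U_+$ consist of those with, in addition, $u\equiv1\pmod{\gcd(4,n)}$.

If $H$ is tame at 2, then $U_+$ is trivial, or $8\mid n$ and $U_+=\langle\mu_{1+n/2}\rangle$. This is because $U_+$ is cyclic and would contain $\mu_{1+n/4}$ if its order were at least 4.

**Lemma VI.1.** *Let $H$ be tame at $\ell$, and let $Q\le H$ be an $\ell$-group normalized by $Z$. If $\ell$ is odd, then $Q\le Z$. If $\ell=2$, then $Q\le Z_{n_2}U$, and $Z$ is the only $H$-conjugate of $Z$ contained in $ZU$.*

*Proof.* We start with the last claim. Suppose that $Z\ne hZh^{-1}\le ZU$, where we may assume $h(0)=0$. Then $h$ conjugates $x\mapsto x+1$ to a full cycle $x\mapsto ux+y$ with $1\neq\mu_u\in U$. Transitivity modulo 4 forces $\mu_u\in U_+$. So $8\mid n$, $u=1+n/2$, and $y$ is a unit. Then
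$$h(x)=y(1+u+\dots+u^{x-1})=(y-n/4)x+(n/4)x^2,$$
contrary to tameness.

Now let $B=Z_{n_\ell}$ and $A=Z_{n/n_\ell}$, and replace $Q$ by $QB$. The orbits of $Q$ are the cosets of $B$. A central element of $Q$ of order $\ell$ acts on each orbit as a translation. So it is a $\pi_\varphi\in\mathcal B_\ell$ with period prime to $\ell$, and by tameness it lies in $Z_\ell$. Hence every non-trivial normal subgroup of $Q$ contains $Z_\ell$, and $Q$ is faithful on each orbit. It follows that $C_Q(B)=B$. By the $A\times B$ lemma, $A$ centralizes $Q$.

Therefore $N=N_Q(B)$ normalizes $Z$. It is the product of $B$ and an $\ell$-group of multipliers $\mu_u$ with $u\equiv1\pmod{n/n_\ell}$.

For odd $\ell$, this group of multipliers is trivial, since otherwise it contains $\mu_{1+n/\ell}\in\mathcal B_\ell\setminus Z_\ell$. So $N=B$. For $\ell=2$, an element of $N_Q(N)$ conjugates $Z$ into $ZU$, so it lies in $N$. In both cases $N$ is self-normalizing in the $\ell$-group $Q$, so $Q=N$. ∎

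**Lemma VI.2.** *The normal closure $M$ of a component of $H$ is an elementary group. If $H$ is tame, then $M$ has one factor.*

*Proof.* Let $S_1,\dots,S_t$ be the conjugates of the component. We proceed in four steps.

**1. (Supports)** The orbits of $M$ are the cosets of some $Z_a$. Let $c$ be a maximal proper divisor of $a$ such that $H$ permutes the cosets of $Z_c$, and put $d=a/c$. The stabilizer of an $M$-orbit acts primitively on the $d$ cosets of $Z_c$ in that orbit. There $M$ induces a perfect transitive normal subgroup, which is a simple group $T$ as in Theorem II.1. Since the $S_i$ commute, exactly one of them moves these $d$ cosets.

The kernel of $H$ on $\Omega/Z_c$ contains no $S_i$, so it centralizes $M$. In particular, $Z_c$ centralizes $M$. Being perfect, an $S_i$ that fixes a coset of $Z_c$ therefore fixes it pointwise. So the supports of the $S_i$ partition $\Omega$, and they are the classes modulo $t$.

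Let $S$ be the component supported on $Z_e$, where $e=n/t$. Then $Z_e$ normalizes $S$, and $S/Z(S)=T$.

**2. (Inflation)** The image of $Z_a$ in $\mathrm{Aut}(T)$ is a cyclic group $\bar Z$, regular of degree $d$. We claim that it is self-centralizing in $\mathrm{Aut}(T)$. An automorphism induced by a permutation of the $d$ cosets and centralizing $\bar Z$ lies in $\bar Z$, by regularity. Other automorphisms exist only in three cases.

- For $\mathrm{Alt}(6)$, they change the cycle type of a 6-cycle.
- For $\mathrm{PSL}(2,11)$, a subgroup of order 11 is self-centralizing in $\mathrm{PGL}(2,11)$.
- For $\mathrm{PSL}(k,r)$ with $k\ge3$, they interchange points and hyperplanes. The polarity of the trace form inverts the Singer group. So such an automorphism, if it normalizes $\bar Z$, acts on it as $z\mapsto z^{-s}$ with $s$ a power of the prime dividing $r$. Since $d>r^{k/2}+1$, we cannot have $s\equiv-1\pmod d$.

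This proves the claim. So the image of $Z_e$ in $\mathrm{Aut}(T)$ is also $\bar Z$. An automorphism of $S$ that is trivial on $T$ is trivial. Hence $Z_b$, with $b=e/d$, centralizes $S$, and $Z_a+Z_b=Z_e$. Thus $\gcd(d,e/a)=1$, and $S$ is the inflation of its action on $Z_a$.

An element of $SZ_e$ that fixes all cosets of $Z_b$ in $Z_e$ centralizes $S$ and $Z_b$, so it acts on $Z_e$ as a translation in $Z_b$. In particular, $Z(S)\le Z_c$ on $Z_e$.

**3. (Identification)** The stabilizer $P$ in $S$ of the coset $Z_c$ acts on it through a surjection $\lambda:P\to Z_c$. The $S$-set $Z_a$ is $S/\ker\lambda$. The transfer $S\to Z_c$ is trivial because $S$ is perfect, and it acts on $Z(S)$ as multiplication by $d$. So $|Z(S)|$ divides $d$.

Let $T=\mathrm{Alt}(d)$ with $d\ge6$. Then $P/Z(S)$ is perfect, so $Z(S)=Z_c$ and $P=Z_c\times\ker\lambda$. The double cover of $\mathrm{Alt}(d)$ does not split over $\mathrm{Alt}(d-1)$, so $c$ is odd. Hence $c=1$ or $(d,c)=(6,3)$. The latter is impossible, since odd permutations invert the centre of $3.\mathrm{Alt}(6)$. This gives (E1). We treat $\mathrm{Alt}(5)$ as $\mathrm{PSL}(2,4)$.

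Let $T$ be $\mathrm{PSL}(2,11)$ of degree 11, $M_{11}$ or $M_{23}$. Then $Z(S)=1$, and $P$ is $\mathrm{Alt}(5)$, $M_{10}$ or $M_{22}$. This gives (E3) or (E4).

Let $T=\mathrm{PSL}(k,r)$ on projective points. Since $|Z(S)|$ is prime to $r$, the group $S$ is a quotient of $\mathrm{SL}(k,r)$. The stabilizer of a projective point in $\mathrm{SL}(k,r)$ has abelianization $\mathbb F_r^*$, given by its action on that line, except that for $\mathrm{SL}(3,2)$ the abelianization has order 2. The exception with $c=2$ is in (E4). In all other cases $c\mid r-1$, and $Z_a$ is the set of non-zero vectors modulo the scalars in a subgroup of index $c$. The group $Z_c$ acts as the scalars.

If $\bar Z$ is a Singer group, then a generator of $Z_a$ agrees on projective points with multiplication by an element of $\mathbb F_{r^k}^*$. The quotient of these two maps centralizes $S$, so it is a scalar. This gives (E2).

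Otherwise $T=\mathrm{PSL}(2,8)$, and $SZ_a$ induces $\mathrm{P\Gamma L}(2,8)$. Since $\lambda$ extends to the stabilizer of $Z_c$ in $SZ_a$, it is invariant under a field automorphism of order 3. So $c\neq7$, and we have (E3).

**4. (The tame case)** In all cases $|T\cap\bar Z|\ge3$. By step 2, $S$ contains an element that acts on $Z_e$ as a translation of order at least 3. If $t>1$, then $H$ contains $\tau_{\ell,t}$ for an odd prime $\ell$, or $\tau_{4,t}$. The first is excluded by tameness. In the second case $\tau_{2,t}\in H$ forces $t=2$, and then $x\mapsto x+(n/4)x^2$ lies in $H$. This is excluded too. ∎

**Lemma VI.3.** *Suppose that $H$ has no components and is tame at every prime $\ell$ with $O_\ell(H)\ne1$. Then $Z$ is normal in $H$, or $H$ has a normal elementary subgroup with one factor.*

*Proof.* Write the Fitting subgroup as $R\times O$, with $R=O_2(H)$. By Lemma VI.1, $O\le Z$ and $R\le Z_{n_2}U$. If $R=1$, then $Z$ centralizes the Fitting subgroup, so $Z=O$ is normal.

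Let $R\neq1$. The odd part of $Z$ centralizes $R\times O$, so it equals $O$. Put $D=C_H(O)$. If $D/O$ is a 2-group, then $D$ is nilpotent. Hence $Z\le D\le R\times O\le ZU$, and $Z$ is normal by Lemma VI.1. So assume that $D\setminus O$ contains an element $g$ of odd order. It does not centralize $R$.

**1. (The prime 2)** We claim that $g$ centralizes every normal subgroup $R_1$ of $H$ contained in $Z_{n_2}U_+$. The cyclic group $R_1\cap Z$ has index at most 2 in $R_1$. So $R_1$ has no non-trivial automorphism of odd order, unless it is a four-group or quaternion of order 8. It is not quaternion, because $Z_4$ is central in $Z_{n_2}U_+$. If it is a four-group, then it equals $\langle Z_2,\mu_{1+n/2}\rangle$. This group has a unique element without fixed points, which $g$ must fix. The claim follows.

Hence $4\mid n$, and $R$ contains an element with multiplier $u\equiv3\pmod4$. Taking commutators gives $Z_{n_2/2}\le R$, and then $Z_{n_2/4}\le R'\le Z$. So $Z_{n_2/4}$ is normal in $H$.

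If $16\mid n$, then $C_R(Z_4)=R\cap Z_{n_2}U_+$ is normal in $H$ and has index 2 in $R$. Then $g$ centralizes $R$, a contradiction. So $n_2\in\{4,8\}$. Consequently $Z_b$, with $b=n/4$, is normal in $H$ and central in $D$.

**2. (The quotient)** The kernel $K$ of $D$ on the four cosets of $Z_b$ is abelian and normal in $H$. So $K=O\times K_2$, where $K_2=1$ if $n_2=4$ and $K_2\le\mathcal B_2$ if $n_2=8$. The group $D/K$ contains a 4-cycle and is not a 2-group, so it is $\mathrm{Sym}(4)$.

If $K\ne Z_b$, then $K_2=\langle Z_2,\mu_{1+n/2}\rangle$. The fixed-point sets of its elements show that $D$ preserves the partition into even and odd residues. This is impossible, so $K=Z_b$.

**3. (Identification)** A central extension of $\mathrm{Sym}(4)$ by a group of odd order splits, so $D=O\times D_2$. The stabilizer in $D_2$ of a coset of $Z_b$ acts on that coset through its abelianization, which is a 2-group. So $D_2$ is the inflation of a transitive group on $Z_{n_2}$.

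For $n_2=4$, this group is $\mathrm{Sym}(4)$. For $n_2=8$, it is a central extension of $\mathrm{Sym}(4)$ by $Z_2$, with an element of order 8 and with point stabilizer $\mathrm{Sym}(3)$. Of the four such extensions, only $\mathrm{GL}(2,3)$ and the binary octahedral group have elements of order 8, and the latter has just one involution. So the group is $\mathrm{GL}(2,3)$ on the non-zero vectors, and $Z_8$ is a Singer group. In both cases the derived group $D'$ is elementary and normal in $H$. ∎

**Lemma VI.4.** *Let $M$ be a normal elementary subgroup of $H$. Then $H=MH_1$ for some $H_1$ with $Z\le H_1<H$. If $M$ has one factor, then $H_1$ can be chosen to normalize $\bar Z$ on $\Omega/Z_b$, unless $T=\mathrm{Alt}(d)$ with $d$ odd and composite.*

*Proof.* A point stabilizer in $S$ induces a non-trivial normal subgroup of a point stabilizer in the 2-transitive group $T$. So it fixes just one coset of $Z_b$ in $Z_e$. Hence two points have the same stabilizer in $M$ if and only if they lie in the same coset of $Z_b$. Thus $H$ permutes these cosets, as well as the classes modulo $t$.

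Put $Y=\bar Z$, except that for $T=\mathrm{Alt}(d)$ with $d$ odd and composite we let $Y$ be a subgroup of $\bar Z$ of prime order. The normalizer $N$ of $T$ in $\mathrm{Sym}(d)$ satisfies $N=T\,N_N(Y)$, for the following reasons.

- For $\mathrm{Alt}(d)$, an odd permutation normalizes $Y$. Take a $d$-cycle if $d$ is even, a multiplier if $d$ is prime, and an interchange of two $Y$-orbits otherwise.
- For a Singer group, the normalizer supplies all diagonal and field automorphisms.
- In the remaining cases, $N=T\bar Z$.

Let $H_1$ consist of the elements of $H$ that normalize $Y^t$ on $\Omega/Z_b$. An element of $H$ maps each class modulo $t$ to another by an element of $N$. So it can be moved into $H_1$ by an element of $M$. Finally, $Z\le H_1$, and $H_1\ne H$ because $T$ does not normalize $Y$. ∎

## VII. Classification

We can now state the main results.

**Theorem VII.1.** *A cyclic code of any length over any finite field is non-standard if and only if it belongs to one of the seven families in Section V.*

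**Theorem VII.2.** *If $C$ lies in none of the families 1–4, then*
$$\mathrm{PAut}(C)=S_1S_2\cdots S_h\,\mathrm{Aff}(C)\qquad(h\ge0),$$
*where the $S_i$ are pairwise commuting normal subgroups. Each $S_i$ is an inflation of one of the following groups:*

- *$\mathrm{Alt}(d)$, with $d=4$ or $d\ge5$ prime;*
- *$\mathrm{SL}(k,r)$ as in (E2), with $r$ a power of $p$;*
- *$\mathrm{PSL}(2,11)$ of degree 11 or $M_{11}$ of degree 22, if $p=3$;*
- *$M_{23}$, if $p=2$.*

*Proof of Theorem VII.2.* By Lemma V.2, every group $H$ with $Z\le H\le G$ is tame.

**1. (Factorization)** First note that $G$ contains no inflation of $\mathrm{Alt}(d)$ with $d\ge6$ composite. Such an inflation contains $\tau_{\ell,d/\ell}$ if $d$ has an odd prime factor $\ell$. If $d$ is a power of 2, it contains the product of two consecutive translates of $\tau_{2,d/2}$. Both contradict tameness.

We show by induction on $|H|$ that $H=S_1\cdots S_hN_H(Z)$, with commuting normal elementary subgroups $S_i$ having one factor. If $Z$ is not normal in $H$, then Lemmas VI.2 and VI.3 provide $S_1$. By Lemma VI.4, $H=S_1H_1$, where $H_1$ normalizes $\bar Z$ on $\Omega/Z_b$. By induction, $H_1=S_2\cdots S_hN_{H_1}(Z)$.

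For $i\ge2$, the group $[S_i,Z]$ acts on $\Omega/Z_b$ inside $\bar Z$. So $S_i=[[S_i,Z],Z]$ acts trivially there, and it centralizes $T=S_1/Z(S_1)$. There is no non-trivial homomorphism $T\to Z(S_1)$, so $S_i$ centralizes $S_1$. Hence $S_i$ is normal in $H$.

It remains to restrict the possibilities for a normal elementary subgroup $S$ of $G$ with one factor. We use the following observation. If $G$ contains the inflation of $\mathrm{Sym}(d)$, then this inflation normalizes $S$, and so $T=\mathrm{Alt}(d)$.

**2. (Type (E2) with $p\nmid r$ and $c>1$)** Here $G$ contains the inflation of $\mathrm{GL}(k,r)$. Fix a non-zero vector $y_0$. Average a code word $v$ over the $r^{k-1}$ maps $y\mapsto y+\psi(y)y_0$, where $\psi$ is linear and $\psi(y_0)=0$. The resulting code word $\bar v$ agrees with $v$ over the line $\langle y_0\rangle$. Elsewhere it depends on the vector $y$ only modulo $\langle y_0\rangle$.

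Let $g\in\mathrm{GL}(k,r)$ act trivially modulo $\langle y_0\rangle$, and multiply $y_0$ by a scalar whose image in $Z_c$ has prime order $\ell$. Then
$$v+\bar v\circ g-\bar v=v\circ\pi,$$
where $\pi$ translates one coset of $Z_b$ by that image and fixes all other points. So $\pi\in G\cap\mathcal B_\ell$, and its period is $d\ge4$. This contradicts tameness.

**3. (Type (E2) with $p\nmid r$ and $c=1$)** Let $L\le\mathbb F^d$ be invariant under $\mathrm{PGL}(k,r)$ and contain a non-constant word. The groups of elations with a common axis are conjugate and generate a transitive group, so each of them acts non-trivially on $L$.

Such a group $W$ has order prime to $p$. It fixes its axis pointwise and is regular on the complement. So $L$ contains a word supported on the complement that is a non-trivial character of $W$. The stabilizer of the axis permutes these characters transitively. Hence $L$ contains all words with sum zero supported on the complement. By 2-transitivity, $L$ contains all words with sum zero.

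Corollary IV.2 now shows that $S$ is an inflation of $\mathrm{Alt}(d)$.

**4. (Type (E3))** By Theorem II.2 and Corollary IV.2, $M_{11}$ does not occur, $\mathrm{PSL}(2,11)$ requires $p=3$, and $M_{23}$ requires $p=2$. For $\mathrm{PSL}(2,8)$, the group $SZ_9$ has a subgroup of order 27 containing $Z_9$. This subgroup is normalized by $Z$, contrary to Lemma VI.1.

**5. (Type (E4))** The group $M_{11}$ has a subgroup $\mathrm{PSL}(2,11)$ containing $Z_{11}$. Its stabilizers in degree 11 are perfect, so it acts on $\Omega$ as an inflation with $c=1$. As in step 4, this forces $p=3$.

Let $S=\mathrm{PSL}(3,2)$, and first let $p$ be odd. The subgroup of index 2 in the stabilizer of a point of the Fano plane consists of the elements that permute the three lines through that point evenly. Consider the group of order 4 of elations with centre $y_0$. It acts trivially on the coset of $Z_b$ over $y_0$. Over any other point $y$, the elation with axis $y_0y$ acts as translation by $n/2$.

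So averaging $v-\sigma^{n/2}v$ over this group gives its restriction to the coset over $y_0$. Subtracting the result from $v$ shows that a translate of $\tau_{2,7}$ lies in $G$, contrary to tameness.

Finally, let $p=2$. By $(*)$, $G$ contains $S^0=\bar S\times1$, where $\bar S$ is the group induced by $S$ on $\Omega/Z_{n_2}$. The simple group $S^0$ has orbits of size 7, commutes with $Z_b$, and induces $T$ on $\Omega/Z_b$. So each of its elements differs from an element of $S$ by a permutation that fixes all cosets of $Z_b$ and centralizes both $S$ and $Z_b$. Hence $S^0\le S\times Z_b$, and so $S^0=S$. But $S$ has orbits of size 14. ∎

*Proof of Theorem VII.1.* The codes in the seven families are non-standard by Proposition V.1.

Conversely, let $C$ be non-standard and outside the families 1–4. Then $h\ge1$ in Theorem VII.2.

- If $S_1$ is alternating, then $G$ contains the inflation of $\mathrm{Sym}(d)$. For $d=4$ this group is $S_1Z_4$, and for prime $d$ we use Theorem II.2 and Corollary IV.2.
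- If $S_1$ is of type (E2), then $G$ contains the inflation of $\mathrm{GL}(k,r)$, with $p\mid r$.
- Otherwise, using step 5 for $M_{11}$, the group $G$ contains an inflation of $\mathrm{PSL}(2,11)$ with $p=3$, or of $M_{23}$ with $p=2$.

By Proposition V.1, $C$ lies in family 5, 6 or 7. ∎

## VIII. The automorphism group for $\gcd(n,q)=1$

For codes without repeated roots, the same lemmas also describe the groups in families 2 and 4.

**Theorem VIII.1.** *Let $C$ be any cyclic code with $\gcd(n,q)=1$. Then*
$$\mathrm{PAut}(C)=M_1M_2\cdots M_h\,G_*\qquad(h\ge0),$$
*where the $M_i$ are elementary groups preserving $C$, and $G_*$ is either $\mathrm{Aff}(C)$ or the group $G(s,j)$ of a wreath pair. In particular, $\mathrm{PAut}(C)$ is generated by $\mathrm{Aff}(C)$, the elementary groups preserving $C$, and the generalized wreath products $G(s,j)$ of the groups of shorter cyclic codes.*

*Proof.* Let $Z\le H\le G$, and suppose that $H$ is contained neither in $\mathrm{Aff}(C)$ nor in any $G(s,j)$. We show that $H$ has a normal elementary subgroup. The theorem then follows by repeated use of Lemma VI.4, starting from $H=G$. By Lemma VI.2, we may assume that $H$ has no components.

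Let $O_\ell(H)\ne1$, and let $W$ be a minimal normal $\ell$-subgroup of $H$. On each orbit, $W$ induces a regular elementary abelian group of order $\ell^i$ that is normalized by an $\ell^i$-cycle. So $\mathrm{GL}(i+1,\ell)$ has an element of order $\ell^i$, which forces $\ell^{i-1}<i+1$. Hence $i=1$ or $\ell^i=4$. There are two cases.

**1. (Blocks of prime size)** Suppose that $i=1$, or that $\ell=2$ and $H$ permutes the cosets of $Z_2$. Then $H\cap\mathcal B_\ell$ is normal in $H$. Let $j$ be the least common period of its functions $\varphi$. These include the constants, so two points have the same stabilizer in $H\cap\mathcal B_\ell$ if and only if they are congruent modulo $j$. Thus $H$ permutes the classes modulo $j$.

If $j>1$, then $H\le G(\ell,j)$ by Lemma III.1(b), which was excluded. So $H\cap\mathcal B_\ell=Z_\ell$, and $H$ is tame at $\ell$.

**2. (Blocks of size four)** Otherwise, the cosets of $Z_4$ are minimal blocks. The kernel $K$ of $H$ on these blocks contains $Z_4$, so it induces $\mathrm{Sym}(4)$ on each of them. Since $p$ is odd, the words with sum zero on one block form an irreducible $K$-module, which is faithful for that $\mathrm{Sym}(4)$. Grouping the blocks by the isomorphism type of this module gives an $H$-invariant partition into the classes modulo some $j$.

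Take $s=4$ in Section III. The $K$-module $C_{f_1}$ is the sum of its homogeneous components, so $EC_{f_1}\subseteq C_{f_1}$. If $j>1$, then $(4,j)$ is a wreath pair and $H\le G(4,j)$, which was excluded.

So $j=1$, and $K\cong\mathrm{Sym}(4)$ is faithful on each block. All automorphisms of $K$ are inner and $Z_4$ is self-centralizing in $K$, so $Z=Z_4\times C_Z(K)$. Thus $K$ is an inflation of $\mathrm{Sym}(4)$, and $K'$ is a normal elementary subgroup.

If case 2 never occurs, then Lemma VI.3 provides the required subgroup. ∎

## IX. Discussion and conclusions

Theorem VII.1 decides from the zeros of the parity-check polynomial whether a cyclic code has a non-affine permutation automorphism. Together with the formula for $\mathrm{Aff}(C)$, it also decides, for $\gcd(n,q)=1$, whether the group is generated by the shift and the Frobenius multiplier. The classifications in [1] and [3] concern the case where $f$ is irreducible. For example, the ovoid codes of length $(q-1)(q^2+1)$ found in [3] belong to family 6, with $k=2$, $r=q^2$ and $c=q-1$.

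The classification is complete, but our description of the groups has two limitations. In families 2 and 4, Theorem VIII.1 is recursive and does not give a formula for the order of the group. For repeated-root codes in families 1–4, we exhibit non-affine automorphisms but do not determine the whole group.
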